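\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\mathcal}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{On a Characterization of Amenable Quantum Groups\\ by their Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a locally compact quantum group is amenable as soon as the norm
of its Fourier algebra coincides with the completely bounded multiplier norm.
This is the converse of a theorem of Crann. For discrete quantum groups,
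unimodular or not, we show that it suffices for the two norms to be
equivalent. Thus Bo\.zejko's characterization of amenability holds for all
discrete quantum groups.
\end{abstract}

A locally compact group $G$ is amenable if and only if every completely
bounded (c.b.) multiplier of its Fourier algebra $A(G)$ lies in the
Fourier--Stieltjes algebra $B(G)$. For discrete groups this is due to
Bo\.zejko \cite{Bo}. The general case is attributed to unpublished work of
Losert, and the analogue for bounded multipliers is in \cite{Ne,Lo}. Since
$B(G)$ is spanned by the completely positive (c.p.) multipliers, this is an
equivariant counterpart of Haagerup's theorem \cite{Ha} that a von Neumann
algebra is injective when the c.b.\ maps into it are decomposable.

For locally compact quantum groups, Crann \cite{Cr} proved the direct
implication: amenability makes the two algebras completely isometric. To our
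knowledge the converse has remained open, already for non-unimodular discrete
quantum groups. The recent paper \cite{KS}, for instance, records only the
direct implication. The converse is the subject of this note.

Let $\G$ be a locally compact quantum group, with von Neumann algebra $M$ and
coproduct $\Delta$. Let $(N,\hD)$ be its dual $\hG$. We call $\G$
\emph{amenable} if there is a state $m$ on $M$ such that
\[
m\big((\omega\otimes\id)\Delta(y)\big)=\omega(1)m(y)\qquad(\omega\in M_*,\ y\in M).
\]
The Fourier algebra $A(\G)$ is the predual $N_*$, with the product
$f*g=(f\otimes g)\hD$. A multiplier is a bounded map $L$ on $N_*$ such that
$L(f*g)=f*L(g)$. It is called c.b.\ or c.p.\ if $L^*$ is, and $M_{cb}A(\G)$ is
the Banach space of c.b.\ multipliers. For $f\in N_*$ the adjoint of
$g\mapsto g*f$ is
\[
\Theta_f=(\id\otimes f)\hD:N\to N,\qquad\text{and we set}\qquad
\|f\|_{cb}=\|\Theta_f\|_{cb}\le\|f\|.
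\]
The algebra $B(\G)=C_0^u(\hG)^*$ contains $A(\G)$ isometrically as an ideal.
This gives a contractive injection $B(\G)\to M_{cb}A(\G)$, whose range is the
span of the c.p.\ multipliers by a theorem of Daws \cite{Da}. The unitary
antipode of $\hG$ exchanges left and right multipliers and preserves their
c.b.\ norms, so the choice of side is immaterial.

Our first result needs no countability or traciality assumption.

\begin{thm}\label{A}
For a locally compact quantum group $\G$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\G$ is amenable.
\item[{\rm (ii)}] The map $B(\G)\to M_{cb}A(\G)$ is a surjective isometry.
\item[{\rm (iii)}] $\|f\|=\|f\|_{cb}$ for all $f\in A(\G)$.
\end{itemize}
\end{thm}

In the discrete case the constant does not matter.

\begin{thm}\label{B}
For a discrete quantum group $\G$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\G$ is amenable.
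\item[{\rm (ii)}] Every c.b.\ multiplier is a linear combination of c.p.\
multipliers, that is, $B(\G)=M_{cb}A(\G)$ as sets.
\item[{\rm (iii)}] There is a constant $C$ such that
$\|f\|\le C\|f\|_{cb}$ for all $f\in A(\G)$.
\end{itemize}
\end{thm}

\begin{cor}\label{Cor}
A discrete quantum group $\G$ is amenable if and only if every bounded
multiplier of $A(\G)$ comes from $B(\G)$.
\end{cor}

For non-discrete quantum groups we do not know whether equality of sets is
enough (see Remark \ref{open}).

\begin{rem}
Hu, Neufang and Ruan \cite{HNR} showed that the \emph{reduced} algebra
$C_0(\hG)^*$ exhausts the c.b.\ multipliers exactly when $\hG$ is coamenable.
There the identity multiplier alone decides the question. It gives no
information in our setting, since it always belongs to $B(\G)$.
\end{rem}

\begin{rem}
The proof of Theorem \ref{A} follows the scheme of Pisier's characterization
of the weak expectation property \cite{P1}, recently used again by Okayasu
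\cite{Ok}. Pisier starts from an equality of norms at the first matrix level.
He upgrades it by means of a cyclic vector and Smith's theorem \cite{Sm}, and
then obtains commutation relations from a multiplicative domain.

In \cite{P1} the auxiliary space $\ell_\infty^n$ lets one treat many unitaries
at once. Condition (iii) has no auxiliary space, and it lets us treat only one
unitary at a time. We therefore construct a single element of $N$ which is
cyclic for the action of $A(\G)$, at least over a given $\sigma$-finite part of
$M$. This takes the place of Smith's theorem. Lifting unitaries into a
multiplicative domain is also a device of Kirchberg \cite{Ki}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{B} combines Bo\.zejko's random signs with the
Cauchy--Schwarz inequality used by Haagerup in \cite{Ha}. We claim nothing new
when the Haar state of $\hG$ is a trace (see \cite{KR} for Kac algebras).
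Without a trace, the row and column estimates carry different weights. We put
the signs only on those coefficients where the weights nearly balance, and we
show that these carry most of the mass. The selection is modelled on the
typical subspaces of quantum information theory.
\end{rem}

Theorem \ref{A} is proved in \S\ref{main}. Theorem \ref{B} and Corollary
\ref{Cor} are proved in \S\ref{disc}.

\section{Locally compact quantum groups}\label{lcqg}

We recall from \cite{KV} the facts that we use. The algebras $M$ and $N$ act
standardly on one Hilbert space $H$, with modular conjugations $J$ and
$\hat J$. Inner products are linear in the first variable. The multiplicative
unitary $W\in M\bar\otimes N$ satisfies
\begin{equation}\label{W}
\Delta(y)=W^*(1\otimes y)W,\quad
\hD(x)=\Sigma W(x\otimes1)W^*\Sigma,\quad
(\id\otimes\hD)(W)=W_{13}W_{12},
\end{equation}
where $\Sigma$ is the flip. We have $M\cap N'=\C1$. There is also a unitary
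$\hat V$ such that
\begin{equation}\label{V}
\hat V\in M'\bar\otimes N,\qquad \hD(x)=\hat V(x\otimes1)\hat V^*\quad(x\in N).
\end{equation}

Put $\lambda(\omega)=(\omega\otimes\id)(W)$ for $\omega\in M_*$. The norm
closure $\cl A=C_0(\hG)$ of $\lambda(M_*)$ is a weak* dense $C^*$-subalgebra
of $N$. It is unital exactly when $\G$ is discrete. In that case $N$ has a
normal Haar state $h$, and $\Theta_h(x)=h(x)1$. The elements
$a_f=(\id\otimes f)(W)$, $f\in N_*$, form a weak* dense subspace of $M$. By
\eqref{W},
\begin{equation}\label{mod}
\Theta_f(\lambda(\omega))=\lambda\big(\omega(a_f\,\cdot\,)\big),\qquad
(f\otimes\id)\hD(\lambda(\omega))=\lambda\big(\omega(\,\cdot\,a_f)\big).
\end{equation}

The unitary antipode $R(y)=\hat Jy^*\hat J$ is a $*$-antiautomorphism of $M$
which commutes with the scaling group $(\tau_t)$. The antipode is
$S=R\tau_{-i/2}$. Each $a_f$ lies in its domain, and
\begin{equation}\label{S}
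S(a_f)=(\id\otimes f)(W^*),\qquad (\hat J\otimes J)W(\hat J\otimes J)=W^*.
\end{equation}

For a state $\nu$ on $M$, not necessarily normal, define $P_\nu:M\to M$ by
\[
\omega(P_\nu(y))=\nu\big((\omega\otimes\id)\Delta(y)\big)\qquad(\omega\in M_*),
\]
and put $k_\nu=R\circ P_\nu$. These maps are unital and positive. For fixed
$y$, the map $\nu\mapsto k_\nu(y)$ is weak*--weak* continuous. In the same way
we define $\Theta_\phi$ for any state $\phi$ on $N$.

\begin{lem}\label{mean}
If $k_\nu(M)\subset\C1$ for some state $\nu$, then $\G$ is amenable.
\end{lem}

\begin{proof}
We have $P_\nu(y)=m(y)1$ for some state $m$. Let $\omega\in M_*$ and let
$\omega'$ be a normal state. By coassociativity,
\[
m\big((\omega\otimes\id)\Delta(y)\big)
=\omega'\big(P_\nu((\omega\otimes\id)\Delta(y))\big)
=(\omega\otimes\omega')\Delta(P_\nu(y))=\omega(1)m(y).\qedhere
\]
\end{proof}

\section{Multiplier norms versus slices of the coproduct}

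Let $K$ be a finite dimensional Hilbert space. To a unit vector
$\zeta\in H\otimes K$ we associate the isometry
\[
V_\zeta:H\to H\otimes H\otimes K,\qquad V_\zeta\xi=W_{12}^*(\xi\otimes\zeta).
\]
Let $\cl Q$ be the set of all operators $V_{\zeta_1}^*T_{13}V_{\zeta_2}$, where
$K,\zeta_1,\zeta_2$ are arbitrary and $T\in N\otimes B(K)$ is a contraction.

\begin{lem}\label{Q}
The set $\cl Q$ is an absolutely convex subset of the unit ball of $N$, and
$\|f\|_{cb}=\sup_{x\in\cl Q}|f(x)|$ for $f\in N_*$. Consequently, if
$\|f\|=\|f\|_{cb}$ for all $f$, then $\cl Q$ is weak* dense in that ball.
\end{lem}

\begin{proof}
By \eqref{W}, the operator $W_{12}T_{13}W_{12}^*$ is $(\hD\otimes\id)(T)$ with
the first two legs exchanged. Hence $x=V_{\zeta_1}^*T_{13}V_{\zeta_2}$ is a
contraction in $N$, and
\[
f(x)=\big\langle(\Theta_f\otimes\id)(T)\zeta_2,\zeta_1\big\rangle .
\]
The supremum of the modulus of the right side is $\|\Theta_f\|_{cb}$. For
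convexity, use $K\oplus K'$, $T\oplus T'$ and the vectors
$\sqrt t\,\zeta_i\oplus\sqrt{1-t}\,\zeta_i'$. Scaling $T$ shows that $\cl Q$ is
balanced. The last assertion is the bipolar theorem.
\end{proof}

\begin{lem}\label{comp}
For $\zeta$ as above, let $\nu_\zeta$ be the state
$y\mapsto\langle(Jy^*J\otimes1)\zeta,\zeta\rangle$ on $M$. Then
\[
V_\zeta^*(1\otimes Jy^*J\otimes1)V_\zeta=k_{\nu_\zeta}(y)\qquad(y\in M).
\]
\end{lem}

\begin{proof}
Put $j(y)=Jy^*J$. By \eqref{S}, the $*$-antiautomorphism
$Z\mapsto(\hat J\otimes J)Z^*(\hat J\otimes J)$ fixes $W$. Applying it to
$\Delta(y)=W^*(1\otimes y)W$ gives
$(R\otimes j)\Delta(y)=W(1\otimes j(y))W^*$. Now slice by the vector state of
$\zeta$.
\end{proof}

\section{Multiplicative domains}

A contraction which is compressed to a unitary lies in the multiplicative
domain of the compression. The next lemma is an asymptotic form of the
resulting commutation argument, known as ``the trick'' \cite{BO}.

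\begin{lem}\label{trick}
Let $u\in N$ be a unitary in the weak* closure of $\cl Q$. There are states
$\nu_1,\nu_2$ on $M$ such that
\[
k_{\nu_1}(y)\,u=u\,k_{\nu_2}(y)\qquad(y\in M).
\]
\end{lem}

\begin{proof}
Take a net $x=V_1^*T_{13}V_2$ in $\cl Q$ tending weak* to $u$. Here
$V_i=V_{\zeta_i}$, and we suppress the index of the net. For $\xi,\eta\in H$,
\begin{align*}
\|T_{13}V_2\xi-V_1u\xi\|^2&\le2\|\xi\|^2-2\operatorname{Re}\langle x\xi,u\xi\rangle\to0,\\
\|T_{13}^*V_1\eta-V_2u^*\eta\|^2&\le2\|\eta\|^2-2\operatorname{Re}\langle x^*\eta,u^*\eta\rangle\to0.
\end{align*}
For $y\in M$, the operator $Y=1\otimes Jy^*J\otimes1$ commutes with $T_{13}$.
So Lemma \ref{comp} gives
\begin{align*}
\langle k_{\nu_{\zeta_1}}(y)u\xi,\eta\rangle
&=\langle YV_1u\xi,V_1\eta\rangle
=\langle YV_2\xi,T_{13}^*V_1\eta\rangle+o(1)\\
&=\langle YV_2\xi,V_2u^*\eta\rangle+o(1)
=\langle u\,k_{\nu_{\zeta_2}}(y)\xi,\eta\rangle+o(1).
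\end{align*}
Pass to a subnet along which $\nu_{\zeta_1}$ and $\nu_{\zeta_2}$ converge weak*.
\end{proof}

\section{Invariant subspaces and cyclic elements}

A weak* closed subspace $X\subset N$ will be called \emph{invariant} if
$\Theta_f(X)\subset X$ for all $f\in N_*$. Since the normal states are weak*
dense in the state space, we then also have $\Theta_\phi(X)\subset X$ for every
state $\phi$ on $N$.

\begin{lem}\label{inv}
For $y_1,y_2\in M$, the space $\{x\in N\mid y_1x=xy_2\}$ is invariant.
\end{lem}

\begin{proof}
The unitary $\hat V$ of \eqref{V} commutes with $y_i\otimes1$. So $y_1x=xy_2$
implies $(y_1\otimes1)\hD(x)=\hD(x)(y_2\otimes1)$. Apply $\id\otimes f$.
\end{proof}

\begin{lem}\label{one}
Let $z\in\cl A$ be self-adjoint with $\|z\|\le1$. An invariant subspace which
contains $u=e^{iz}$ contains $1$.
\end{lem}

\begin{proof}
It suffices to find a state $\phi$ such that $\Theta_\phi(u)$ is a nonzero
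scalar. If $\cl A$ is unital, take $\phi=h$ and note that
$\operatorname{Re}h(u)\ge\cos1>0$. Otherwise take a state $\phi$ on $N$ which
vanishes on $\cl A$. We have $u-1\in\cl A$, and
$(f\otimes\id)\hD(\cl A)\subset\cl A$ by \eqref{mod}. Thus
$\Theta_\phi(u-1)=0$, that is, $\Theta_\phi(u)=1$.
\end{proof}

We now construct the cyclic element. It has to be self-adjoint, and this is
where the unbounded antipode enters.

\begin{lem}\label{cyc}
Let $\mu\in M_*^+$. There is a self-adjoint $z\in\cl A$ with $\|z\|\le1$ such
that every invariant subspace containing $z$ contains $\lambda(\mu')$ for all
$0\le\mu'\le\mu$.
\end{lem}

\begin{proof}
Let $g(t)=(1+t^2)^{-1}$, and define two elements of $M_*$ by
\[
\omega=\int_{\mathbb R}g(t)\,\mu\circ\tau_t\,dt,\qquad
\omega'=\int_{\mathbb R}g(t+i/2)\,\mu\circ R\tau_t\,dt .
\]
Let $a$ be in the domain of $S$. The function $s\mapsto\mu(R\tau_s(a))$ is
bounded and continuous on the strip $-1/2\le\operatorname{Im}s\le0$, and
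analytic inside. Shifting the contour, we find
\[
\omega(S(a))=\int_{\mathbb R} g(t)\,\mu(R\tau_{t-i/2}(a))\,dt=\omega'(a).
\]
Take $a=a_f$. Since $\omega\ge0$, \eqref{S} yields
$\lambda(\omega)^*=(\omega\otimes\id)(W^*)=\lambda(\omega')$. Hence, for
$\psi=\omega+\omega'$, the element $\lambda(\psi)$ is self-adjoint. Let
$z=c\,\lambda(\psi)$, with $c>0$ so small that $\|z\|\le1$. Since
$g(t+i/2)=(t^2+3/4+it)^{-1}$ has positive real part,
\begin{equation}\label{re}
\operatorname{Re}\psi(y)\ge\omega(y)\qquad(y\in M_+).
\end{equation}

Let $X$ be an invariant subspace containing $z$. Let $f'\in N_*$ vanish on $X$,
and put $b=a_{f'}$. By \eqref{mod},
\[
c\,\psi(a_fb)=f'(\Theta_f(z))=0\qquad(f\in N_*).
\]
The $a_f$ are weak* dense in $M$, so $\psi(b^*b)=0$. By \eqref{re} we get
$\omega(b^*b)=0$. The function $t\mapsto\mu(\tau_t(b^*b))$ is continuous and
nonnegative, so $\mu(b^*b)=0$. For $0\le\mu'\le\mu$, the Cauchy--Schwarz
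inequality now gives $f'(\lambda(\mu'))=\mu'(b)=0$. By Hahn--Banach,
$\lambda(\mu')\in X$.
\end{proof}

\section{A characterization of amenability}\label{main}

\begin{proof}[Proof of Theorem \ref{A}]
The implication (i) $\Rightarrow$ (ii) is Crann's theorem \cite{Cr}. The
implication (ii) $\Rightarrow$ (iii) is clear, since $A(\G)\subset B(\G)$
isometrically.

Assume (iii). Fix $\mu\in M_*^+$, take $z$ from Lemma \ref{cyc}, and let
$u=e^{iz}$. By Lemmas \ref{Q} and \ref{trick}, there are states $\nu_1,\nu_2$
such that $u$ belongs to
\[
X=\{x\in N\mid k_{\nu_1}(y)x=xk_{\nu_2}(y)\ \text{ for all }y\in M\}.
\]
This space is invariant by Lemma \ref{inv}, so it contains $1$ by Lemma
\ref{one}. Therefore $k_{\nu_1}=k_{\nu_2}$, and $X=N\cap k_{\nu_1}(M)'$ is a
von Neumann algebra. As $\|z\|<\pi$, it contains $z$. Write $\nu^\mu=\nu_1$. By
the choice of $z$,
\begin{equation}\label{loc}
k_{\nu^\mu}(M)\ \text{ commutes with }\ \lambda(\mu')\ \text{ whenever }\ 0\le\mu'\le\mu .
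\end{equation}

The set $M_*^+$ is directed by its order. Let $\nu$ be a weak* cluster point of
the net $(\nu^\mu)$. By \eqref{loc}, $k_\nu(M)$ commutes with $\lambda(\mu')$
for every $\mu'\in M_*^+$, and hence with $N$. Thus
$k_\nu(M)\subset M\cap N'=\C1$, and (i) follows from Lemma \ref{mean}.
\end{proof}

\begin{rem}
If $M$ is $\sigma$-finite we may take $\mu$ faithful, and the last limit is
unnecessary. In that case there is one explicit unitary $u\in N$ such that $\G$
is amenable if and only if $u$ lies in the weak* closure of $\cl Q$.
\end{rem}

\section{Some inequalities}\label{ineq}

For a finite family of operators, let
$\|(a_r)\|_{oh}=\|\sum a_r\otimes\overline{a_r}\|_{\min}^{1/2}$. We use
Haagerup's Cauchy--Schwarz inequality and the homogeneity of the operator
Hilbert space \cite[Ch.~7]{P2}. Together they say that, for any scalar matrix
$g=[g_{rs}]$,
\begin{equation}\label{CS}
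\Big\|\sum\nolimits_{r,s}g_{rs}\,a_s\otimes b_r\Big\|_{\min}
\le\|g\|\,\|(a_s)\|_{oh}\,\|(b_r)\|_{oh}.
\end{equation}

\begin{lem}\label{wt}
Let $T_r$ be square matrices and let $s_r,t_r>0$. If $\sum s_rT_r^*T_r\le1$ and
$\sum t_rT_rT_r^*\le1$, then $\|((s_rt_r)^{1/4}T_r)\|_{oh}\le1$.
\end{lem}

\begin{proof}
The tensor $T\otimes\overline T$ acts on Hilbert--Schmidt matrices by
$\xi\mapsto T\xi T^*$. We have
\[
\sum(s_rt_r)^{1/2}|\tr(T_r\xi T_r^*\eta)|
\le\Big(\sum s_r\|T_r\xi\|_2^2\Big)^{1/2}\Big(\sum t_r\|T_r^*\eta\|_2^2\Big)^{1/2}
\le\|\xi\|_2\|\eta\|_2 .\qedhere
\]
\end{proof}

Let $(\vp_r)$ be independent uniform random signs. The non-commutative
Khintchine inequality of Lust-Piquard and Pisier \cite{LPP} (see also
\cite[\S9]{P3}) gives a universal constant $K_0$ with the following property.
For any von Neumann algebra $N$ and any finite families $f_r\in N_*$,
$x_r\in N$ with $\sum x_r^*x_r\le1$ and $\sum x_rx_r^*\le1$,
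\begin{equation}\label{Kh}
\Big|\sum f_r(x_r)\Big|\le K_0\,\E\Big\|\sum\vp_rf_r\Big\| .
\end{equation}

Lastly, let $Z=\sum\vp_rZ_r$, where the $Z_r$ are fixed matrices of size
$n_1\times n_2$. If $\sum Z_rZ_r^*\le1$ and $\sum Z_r^*Z_r\le1$, then by
\cite[Th.~4.1.1]{Tr}
\begin{equation}\label{Tr}
\E\|Z\|\le\sqrt{2\log(n_1+n_2)} .
\end{equation}

\section{The discrete case}\label{disc}

In this section $\G$ is discrete. We recall from \cite[Ch.~1]{NT} that each
finite dimensional unitary representation $w=[w_{ij}]$ of $\hG$ comes with a
positive invertible matrix $F_w$ such that $\tr F_w=\tr F_w^{-1}=d_w$. These
matrices are compatible with unitary equivalence, direct sums and tensor
products. The eigenvalues of $F_{\bar w}$ are the inverses of those of $F_w$.
We always use a basis in which $F_w$ is diagonal, and we put
\[
\chi(w)=\sum\nolimits_k(F_w)_{kk}^{-1}\,w_{kk}\in N .
\]
Then $\chi$ is additive on direct sums and multiplicative on tensor products.

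Let $(u^\alpha)$ be the irreducible representations. We write $d_\alpha$ for
$d_{u^\alpha}$ and $F_\alpha=\operatorname{diag}(F_i)$ for $F_{u^\alpha}$,
omitting $\alpha$ where it is clear. The coefficients $u^\alpha_{ij}$ span a
weak* dense $*$-subalgebra of $N$, and
$\hD(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. They are orthogonal for both forms
$h(x^*y)$ and $h(yx^*)$, and
\begin{equation}\label{Sch}
h(u_{ij}^*u_{ij})=\frac{F_i^{-1}}{d_\alpha},\qquad
h(u_{ij}u_{ij}^*)=\frac{F_j}{d_\alpha},\qquad
\hat R(u_{ij}^*)=\Big(\frac{F_j}{F_i}\Big)^{1/2}u_{ji},
\end{equation}
where $\hat R$ is the unitary antipode of $N$. In particular, any finitely
supported family of scalars is of the form $(f(u^\alpha_{ij}))$ for a unique
$f\in N_*$.

The next lemma replaces the estimate for Littlewood functions in \cite{Bo}.

\begin{lem}\label{Lit}
Let $\mu$ be a finitely supported probability on the set of indices $\alpha$,
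and let $g^\alpha$ be a scalar matrix of the size of $u^\alpha$, with
$g^\alpha=0$ when $\mu(\alpha)=0$. Define $f\in N_*$ by
\[
f(u^\alpha_{kj})=\frac{\mu(\alpha)^{1/2}}{d_\alpha}\,F_k^{-3/4}\,g^\alpha_{kj}\,F_j^{1/4}.
\]
Then
\[
\|f\|_{cb}\le\max_\alpha\|g^\alpha\|\
\Big\|\sum\nolimits_\alpha\frac{\mu(\alpha)}{d_\alpha}\chi(u^\alpha)\Big\|^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\Theta_f$ is normal, Kaplansky's theorem allows us to test it on finite
sums $T=\sum T^\alpha_{ij}\otimes u^\alpha_{ij}$, with matrix coefficients and
$\|T\|\le1$. Applying $\id\otimes h$ to $T^*T$ and $TT^*$ gives
\[
\sum\frac{F_i^{-1}}{d_\alpha}\,T_{ij}^{\alpha*}T^\alpha_{ij}\le1,\qquad
\sum\frac{F_j}{d_\alpha}\,T^\alpha_{ij}T_{ij}^{\alpha*}\le1 .
\]
Put
\[
a^\alpha_{ij}=d_\alpha^{-1/2}(F_j/F_i)^{1/4}\,T^\alpha_{ij},\qquad
b^\alpha_{ik}=(\mu(\alpha)/d_\alpha)^{1/2}F_i^{1/4}F_k^{-3/4}\,u^\alpha_{ik}.
\]
By Lemma \ref{wt}, $\|(a^\alpha_{ij})\|_{oh}\le1$. Since
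$\Theta_f(u_{ij})=\sum_ku_{ik}f(u_{kj})$, we have
\[
(\id\otimes\Theta_f)(T)=\sum\nolimits_{\alpha,i,j,k}g^\alpha_{kj}\,a^\alpha_{ij}\otimes b^\alpha_{ik}.
\]
By \eqref{CS}, the norm of this sum is at most
$\max\|g^\alpha\|\,\|(b^\alpha_{ik})\|_{oh}$.

The map $\bar x\mapsto\hat R(x^*)$ is a $*$-isomorphism from $\overline N$ onto
$N$. So $\|(b^\alpha_{ik})\|_{oh}^2$ is the norm of
$\sum b^\alpha_{ik}\otimes\hat R(b_{ik}^{\alpha*})$. By \eqref{Sch}, this
tensor equals
\[
\sum_{\alpha,k}\frac{\mu(\alpha)}{d_\alpha}F_k^{-1}\sum_iu^\alpha_{ik}\otimes u^\alpha_{ki}
=\Sigma\,\hD\Big(\sum_\alpha\frac{\mu(\alpha)}{d_\alpha}\chi(u^\alpha)\Big)\Sigma .
\]
Since $\hD$ is isometric, the lemma follows.
\end{proof}

\begin{lem}\label{Kes}
Assume {\rm (iii)} in Theorem \ref{B}. If $w$ is a finite dimensional unitary
representation equivalent to $\bar w$, then $\|\chi(w)\|=d_w$.
\end{lem}

\begin{proof}
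Let $D$ be the dimension of $w$, and put $d=d_w$ and
$\kappa=\|\chi(w)\|/d\le1$. Write $w^{\otimes n}\simeq\bigoplus m_\alpha u^\alpha$
and $\mu(\alpha)=m_\alpha d_\alpha/d^n$. This is a probability, and
\begin{equation}\label{kap}
\Big\|\sum\frac{\mu(\alpha)}{d_\alpha}\chi(u^\alpha)\Big\|
=d^{-n}\|\chi(w)^n\|\le\kappa^n .
\end{equation}
From now on $\alpha$ runs over the support of $\mu$.

\smallskip\noindent\emph{Choice of the coefficients.}
Let $\rho_1,\dots,\rho_D$ be the eigenvalues of $F_w$. This list is stable
under inversion. So if $\theta$ is the mean of $\log\rho_l$ for the weights
$\rho_l/d$, then $-\theta$ is its mean for the weights $\rho_l^{-1}/d$. Fix
$\delta>0$, put $s=e^{-n\theta}$ and $\ell=e^{n\delta}$, and define
\[
A_\alpha=\{k\mid s/\ell\le F_k\le\ell s\},\qquad
B_\alpha=\{j\mid s/\ell\le F_j^{-1}\le\ell s\},
\]
\[
p_\alpha=d_\alpha^{-1}\sum\nolimits_{k\in A_\alpha}F_k^{-1}\le1,\qquad
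q_\alpha=d_\alpha^{-1}\sum\nolimits_{j\in B_\alpha}F_j\le1 .
\]
The matrix $F_w^{\otimes n}$ is unitarily equivalent to
$\bigoplus m_\alpha F_\alpha$. Hence $\sum\mu(\alpha)p_\alpha$ is the
probability that a sum of $n$ independent copies of $\log\rho_l$, drawn with
the weights $\rho_l^{-1}/d$, is within $n\delta$ of $-n\theta$. By the law of
large numbers it tends to $1$. Likewise $\sum\mu(\alpha)q_\alpha\to1$. Since
$pq\ge p+q-1$ for $p,q\le1$, we have for large $n$
\begin{equation}\label{half}
\sum\mu(\alpha)p_\alpha q_\alpha\ge1/2 .
\end{equation}
With $r_\alpha=\ell sd_\alpha$, the definitions also give
\begin{equation}\label{size}
p_\alpha r_\alpha/\ell^2\le|A_\alpha|\le r_\alpha,\qquad
q_\alpha r_\alpha/\ell^2\le|B_\alpha|\le r_\alpha .
\end{equation}

For $k\in A_\alpha$ and $j\in B_\alpha$, let $f^\alpha_{kj}\in N_*$ take the
value $\mu(\alpha)^{1/2}r_\alpha^{-3/2}$ at $u^\alpha_{kj}$ and vanish on all
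the other coefficients. Let $f=\sum\vp^\alpha_{kj}f^\alpha_{kj}$, with
independent signs.

\smallskip\noindent\emph{Lower bound for $\|f\|$.}
For the same indices, let
$x^\alpha_{kj}=(\mu(\alpha)/r_\alpha)^{1/2}u^\alpha_{kj}$. As $u^\alpha$ is
unitary, \eqref{size} gives
\[
\sum x_{kj}^{\alpha*}x^\alpha_{kj}\le\sum\mu(\alpha)\frac{|B_\alpha|}{r_\alpha}\le1,\qquad
\sum x^\alpha_{kj}x_{kj}^{\alpha*}\le\sum\mu(\alpha)\frac{|A_\alpha|}{r_\alpha}\le1 .
\]
By \eqref{Kh}, \eqref{size} and \eqref{half},
\begin{equation}\label{low}
K_0\,\E\|f\|\ge\sum f^\alpha_{kj}(x^\alpha_{kj})
=\sum\mu(\alpha)\frac{|A_\alpha||B_\alpha|}{r_\alpha^2}\ge\frac1{2\ell^4}.
\end{equation}

\smallskip\noindent\emph{Upper bound for $\|f\|_{cb}$.}
Let $\vp^\alpha$ be the matrix of signs on $A_\alpha\times B_\alpha$, extended
by zero. Then $f$ has the form required in Lemma \ref{Lit}, with
\[
g^\alpha=d_\alpha r_\alpha^{-3/2}F_\alpha^{3/4}\vp^\alpha F_\alpha^{-1/4}.
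\]
We have $F_k\le\ell s$ on $A_\alpha$ and $F_j^{-1}\le\ell s$ on $B_\alpha$.
Hence $\|g^\alpha\|\le r_\alpha^{-1/2}\|\vp^\alpha\|$. The matrix
$Z=\bigoplus r_\alpha^{-1/2}\vp^\alpha$ has size at most $D^n$, and by
\eqref{size} it satisfies the assumptions of \eqref{Tr}. So Lemma \ref{Lit} and
\eqref{kap} yield
\begin{equation}\label{up}
\E\|f\|_{cb}\le\kappa^{n/2}\,\E\|Z\|\le\kappa^{n/2}\sqrt{2\log(2D^n)} .
\end{equation}

Combining \eqref{low} and \eqref{up} with $\|f\|\le C\|f\|_{cb}$, we obtain
\[
e^{-4n\delta}\le2K_0C\,\kappa^{n/2}\sqrt{2\log(2D^n)}
\]
for all large $n$. Taking $n$-th roots gives $\kappa\ge e^{-8\delta}$. Since
$\delta$ is arbitrary, $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (i) $\Rightarrow$ (ii) follows from \cite{Cr}, and
(ii) $\Rightarrow$ (iii) from the open mapping theorem. Assume (iii). What
remains is the usual argument behind Kesten's criterion.

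Let $v$ be a finite dimensional unitary representation, and let
$w=1\oplus v\oplus\bar v$. By Lemma \ref{Kes} there are unit vectors
$\xi_n,\eta_n$ with $\langle\chi(w)\xi_n,\eta_n\rangle\to d_w$. Now
$\chi(w)/d_w$ is a convex combination, with positive weights, of the
contractions $w_{kk}$. Hence $\|w_{kk}\xi_n-\eta_n\|\to0$ for each $k$. One of
the $w_{kk}$ equals $1$, so $\|w_{kk}\xi_n-\xi_n\|\to0$ for each $k$.

Let $\phi_v$ be a weak* cluster point of the vector states of the $\xi_n$. The
scalar matrix $[\phi_v(w_{kl})]$ is a contraction whose diagonal entries are
$1$, so it is the identity. Taking a cluster point of the $\phi_v$ as $v$
increases, we get a state $\phi$ on $N$ with $\phi(u^\alpha_{ij})=\delta_{ij}$
for all $\alpha,i,j$. Thus the counit is bounded on $\cl A$, which means that
$\hG$ is coamenable. By \cite[Th.~3.2]{BT}, this implies that $\G$ is amenable.
\end{proof}

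\begin{proof}[Proof of Corollary \ref{Cor}]
If every bounded multiplier comes from $B(\G)$, then (ii) in Theorem \ref{B}
holds. Conversely, if $\G$ is amenable then $\hG$ is coamenable by Tomatsu's
theorem \cite{To}. So $A(\G)$ has a bounded approximate identity $(e_i)$
\cite{BT}. For a bounded multiplier $L$ we have $L(g)=\lim g*L(e_i)$. Hence $L$
is given by any weak* cluster point of $(L(e_i))$ in $B(\G)$.
\end{proof}

\begin{rem}\label{open}
We do not know whether (iii) in Theorem \ref{B} implies amenability for every
locally compact quantum group. Theorem \ref{A} settles the case $C=1$, and
Theorem \ref{B} settles the discrete case for all $C$. Lemma \ref{trick} needs
the constant to be $1$, and Lemma \ref{Lit} needs the Haar weight of $\hG$ to
be finite.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT} E. B\'edos and L. Tuset, Amenability and co-amenability for
locally compact quantum groups, \emph{Internat. J. Math.} 14 (2003), 865--884.

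\bibitem{Bo} M. Bo\.zejko, Positive definite bounded matrices and a
characterization of amenable groups, \emph{Proc. Amer. Math. Soc.} 95 (1985),
357--360.

\bibitem{BO} N. Brown and N. Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{Cr} J. Crann, Amenability and covariant injectivity of locally compact
quantum groups II, \emph{Canad. J. Math.} 69 (2017), 1064--1086.

\bibitem{Da} M. Daws, Completely positive multipliers of quantum groups,
\emph{Internat. J. Math.} 23 (2012), 1250132.

\bibitem{Ha} U. Haagerup, Injectivity and decomposition of completely bounded
maps, Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem{HNR} Z. Hu, M. Neufang and Z.-J. Ruan, Completely bounded multipliers
over locally compact quantum groups, \emph{Proc. London Math. Soc.} 103 (2011),
1--39.

\bibitem{Ki} E. Kirchberg, On non-semisplit extensions, tensor products and
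exactness of group $C^*$-algebras, \emph{Invent. Math.} 112 (1993), 449--489.

\bibitem{KS} J. Krajczok and P. M. So{\l}tan, Braided quantum $\mathrm{SU}(2)$
group -- a case study, arXiv:2604.14937.

\bibitem{KR} J. Kraus and Z.-J. Ruan, Approximation properties for Kac
algebras, \emph{Indiana Univ. Math. J.} 48 (1999), 469--535.

\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups in the
von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{Lo} V. Losert, Properties of the Fourier algebra that are equivalent
to amenability, \emph{Proc. Amer. Math. Soc.} 92 (1984), 347--354.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, Non commutative Khintchine and
Paley inequalities, \emph{Ark. Mat.} 29 (1991), 241--260.

\bibitem{Ne} C. Nebbia, Multipliers and asymptotic behaviour of the Fourier
algebra of nonamenable groups, \emph{Proc. Amer. Math. Soc.} 84 (1982),
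549--554.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their
representation categories}, Soc. Math. France, 2013.

\bibitem{Ok} R. Okayasu, A solution to Haagerup's problem on decomposable maps,
arXiv:2610.41746.

\bibitem{P1} G. Pisier, On a characterization of the weak expectation property
(WEP), arXiv:1907.06224.

\bibitem{P2} G. Pisier, \emph{Introduction to operator space theory}, Cambridge
Univ. Press, 2003.

\bibitem{P3} G. Pisier, Grothendieck's theorem, past and present, \emph{Bull.
Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{Sm} R. R. Smith, Completely bounded module maps and the Haagerup
tensor product, \emph{J. Funct. Anal.} 102 (1991), 156--175.

\bibitem{To} R. Tomatsu, Amenable discrete quantum groups, \emph{J. Math. Soc.
Japan} 58 (2006), 949--964.

\bibitem{Tr} J. A. Tropp, An introduction to matrix concentration inequalities,
\emph{Found. Trends Mach. Learn.} 8 (2015), 1--230.

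\end{thebibliography}
\end{document}
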